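# Admissible anytime-valid inference for conditional nulls must rely on a single supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a locally dominated null, every admissible e-process is known to be an essential infimum of nonnegative martingales, one for each null law. Nonparametric methods instead use one supermartingale for the whole null, and their nulls are rarely dominated. We determine when this loses nothing. If the null restricts the conditional law of each observation, subject only to a measurability requirement, then every e-process and sequential test is dominated on every path by one built from a single Borel supermartingale. Conversely, no other weakly closed convex null has this property. For conditional nulls that charge every history, we obtain matching necessary and sufficient conditions for admissibility. The admissible e-processes for centered subGaussian data are exactly the predictable products of nonnegative functions of Lévy–Khintchine form. They all remain admissible for i.i.d. data and for nonatomic data, which proves a conjecture of Ramdas, Ruf, Larsson and Koolen. We also answer a question of Clerico on complete classes, and prove that the universal portfolio confidence sequence is admissible.

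## 1 Introduction

Suppose an engineer monitors the errors $X_1,X_2,\dots$ of a sensor. While the sensor works, each error is centered and 1-subGaussian given the earlier ones. Nothing else is known. The standard advice, due to Robbins [21] and developed by Howard et al. [12], is to choose a prior $\pi$, track

$$\int \exp\Big(\lambda\sum_{s\le t}X_s-\frac{\lambda^2t}{2}\Big)\,\pi(d\lambda), \tag{1}$$

and raise an alarm when it reaches $1/\alpha$. This process is a nonnegative supermartingale under every null law, so Ville's inequality bounds the false alarm probability by $\alpha$. The engineer may ask two questions. Could a method that is not based on a supermartingale do better? And which methods cannot be improved at all?

Ramdas, Ruf, Larsson and Koolen [19] began the general study of these questions. For a locally dominated null, they showed that admissible procedures aggregate martingales, with a different martingale for each null law. This does not produce a single process like (1), and the engineer's null is not dominated. For her null they proved separately that (1) is admissible when $\pi$ is a point mass, and they conjectured the same for nonatomic data. Their necessary conditions and their sufficient conditions for composite admissibility do not match.

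A single supermartingale has since been shown to suffice for locally dominated fork-convex nulls [20], and by Clerico [5, 6] for finitely many conditional moment constraints. The subGaussian null has a continuum of constraints and is covered by neither result. Clerico [6] asks whether a general principle is at work: given a complete class of e-variables for one observation, do its predictable products form a complete class of e-processes?

**Main results.** Call a null *conditional* if it prescribes, after each history, a set of possible laws for the next observation.

1. Under a conditional null, every e-process lies below one supermartingale on every path (Theorem 1). Among nulls defined by countably many constraints, including all weakly closed convex nulls, this property characterizes the conditional ones (Theorem 3).
2. For conditional nulls that charge every history, we characterize admissible e-processes and, under mild further conditions, admissible tests and confidence sequences (Theorem 5).
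3. The answer to Clerico's question is yes for classes with a σ-compact, upper semicontinuous parametrization (Theorem 7), and no in general (Example 15).
4. We list all admissible subGaussian e-processes in every dimension and prove the conjecture of [19] (Theorem 9). Robbins' mixtures are admissible, but even their predictable products do not exhaust the list.
5. The universal portfolio confidence sequence for a bounded conditional mean is admissible, although it overshoots its threshold (Theorem 11).

The proof of Theorem 1 adapts measurable gambling theory. Its value function goes back to Strauch [22] and is also used in robust superhedging [3]. Borel approximation of such functions is studied in [9, 16]. Theorem 3 has relatives in the theory of time-consistent preferences and risk measures [1, 8, 10].

**Paper outline.** Section 2 fixes notation. Section 3 determines when one supermartingale suffices. Section 4 characterizes admissibility, and Section 5 constructs complete classes. Sections 6 and 7 treat subGaussian and bounded data. Appendix A states the facts (F1)–(F5) that we use about analytic sets. Appendix B contains omitted proofs, and Appendix C contains counterexamples.

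## 2 Preliminaries

### 2.1 Notation and conventions

Observations lie in a Polish space $\mathcal X$, whose laws form the space $\mathcal P(\mathcal X)$. Let $\mathcal X^*$ be the set of finite histories, including the empty history $\varnothing$. We write $hx$ for $h$ followed by $x$, and $X^t=(X_1,\dots,X_t)$. A *process* is a Borel function $E:\mathcal X^*\to[0,\infty]$, and $E_t=E(X^t)$. An initial randomization, as used in [19], can be counted as the first observation.

A null $\mathcal Q$ is a nonempty set of laws on $\mathcal X^{\mathbb N}$. A statement holds *quasi-surely* (q.s.) if it holds almost surely under every $Q\in\mathcal Q$.

- A process $E$ is an *e-process* if $\mathbb E_Q[E_\tau]\le1$ for all $Q\in\mathcal Q$ and all bounded stopping times $\tau$.
- A process $M$ is a *$\mathcal Q$-NSM* if $M_0\le1$ and $M$ is a supermartingale under every $Q\in\mathcal Q$.
- For $\alpha\in(0,1)$, a *level-$\alpha$ test* is a $\{0,1\}$-valued process $\psi$, nondecreasing in time, with $Q(\exists t:\psi_t=1)\le\alpha$ for all $Q\in\mathcal Q$. The *Ville test* of $M$ is $\mathbf 1\{\max_{s\le t}M_s\ge1/\alpha\}$.
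- Given nulls $\mathcal Q^z$, a *confidence sequence* is a decreasing sequence of sets $(C_t)$ such that $\mathbf 1\{z\notin C_t\}$ is a level-$\alpha$ test of $\mathcal Q^z$ for every $z$.
- An *e-variable* for $H\subset\mathcal P(\mathcal X)$ is a Borel function $f:\mathcal X\to[0,\infty]$ with $\int f\,d\mu\le1$ for all $\mu\in H$.

As in [19], an e-process, test or e-variable *dominates* another if it is q.s. at least as large. It is *admissible* if every valid object of the same kind that dominates it is q.s. equal to it. For confidence sequences, smaller sets dominate.

### 2.2 Conditional nulls

Let $\Gamma\subset\mathcal X^*\times\mathcal P(\mathcal X)$ be an analytic set, for instance a Borel set. Its section $\Gamma_h$ lists the laws allowed after the history $h$. We exclude dead ends by requiring

$$\Gamma_\varnothing\ne\emptyset,\qquad \mu\{x:\Gamma_{hx}\ne\emptyset\}=1\quad\text{for all }(h,\mu)\in\Gamma. \tag{2}$$

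The *conditional null* $\mathcal Q(\Gamma)$ consists of all laws under which, for every $t$, the conditional law of $X_{t+1}$ given $X^t$ lies in $\Gamma_{X^t}$ almost surely. When $\Gamma_h=H$ for all $h$, we write $\mathcal Q(H)$. We assume no domination, convexity or compactness. The *i.i.d. null* of $H$ is the smaller set $\{\mu^\infty:\mu\in H\}$.

With $\sup\emptyset=0$, define

$$Sf(h)=\sup_{\mu\in\Gamma_h}\int f(hx)\,\mu(dx).$$

Any process with $M(\varnothing)\le1$ and $SM\le M$ is a $\mathcal Q(\Gamma)$-NSM.

## 3 When a single supermartingale suffices

**Theorem 1 (One supermartingale suffices for conditional nulls).** *A process $E$ is an e-process for $\mathcal Q(\Gamma)$ if and only if some process $M$ satisfies*

$$M(\varnothing)=1,\qquad SM\le M,\qquad M\ge E\quad\text{on all of }\mathcal X^*. \tag{3}$$

**Corollary 2.** *Let $\mathcal Q$ and all $\mathcal Q^z$ be conditional nulls.*

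1. *Every admissible e-process is a $\mathcal Q$-NSM.*
2. *Every test is dominated by the Ville test of a $\mathcal Q$-NSM. Every admissible test is q.s. equal to one.*
3. *Every confidence sequence contains one of the form $\{z:\max_{s\le t}M^z_s<1/\alpha\}$, where $M^z$ is a $\mathcal Q^z$-NSM.*

The corollary follows at once, since $\psi/\alpha$ is an e-process whenever $\psi$ is a level-$\alpha$ test.

For the converse, call a null *countably constrained* if it equals

$$\{P:\mathbb E_P[f_i(X^{t_i})]\le c_i\text{ for all }i\in\mathbb N\}$$

for some nonnegative Borel functions $f_i$ and constants $c_i$. Every weakly closed convex null has this form. Indeed, bounded continuous functions of finitely many coordinates generate the weak topology. By Hahn–Banach, the complement of the null is a union of open half-spaces defined by such functions. By second countability, countably many of them suffice.

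**Theorem 3 (Only conditional nulls have this property).** *For a countably constrained null $\mathcal Q$, the following are equivalent.*

1. *Every e-process is dominated by a $\mathcal Q$-NSM.*
2. *Whenever $\alpha>0$ and a Borel function $f:\mathcal X^t\to[0,1]$ has $\sup_{Q\in\mathcal Q}\mathbb E_Q[f]\le\alpha$, some $\mathcal Q$-NSM satisfies $\alpha M_t\ge f(X^t)$ q.s.*
3. *$\mathcal Q$ is a conditional null.*

Statement 2 concerns only randomized tests with a fixed sample size. For i.i.d. nulls, even nonrandomized tests show that supermartingales are insufficient. Clerico [5] observed the insufficiency for e-processes in the case of a bounded mean.

**Proposition 4.** *If $H$ contains two distinct laws that are not mutually singular, then the i.i.d. null of $H$ has a test, at some level, that is not dominated by the Ville test of any NSM.*

The proof is in Appendix B.

### 3.1 Sufficiency for conditional nulls (proof)

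*Proof of Theorem 1.* Optional stopping gives the "if" direction. For the other, let $E$ be an e-process and put

$$V^0=E,\qquad V^{n+1}=E\vee SV^n,\qquad V=\lim_nV^n.$$

The sequence increases, and its terms are upper semianalytic by (F1). Hence $V$ is upper semianalytic. Monotone convergence gives $V=E\vee SV$.

*Step 1: $V(\varnothing)\le1$.* It suffices to bound $V^n(\varnothing)$. The operator $S$ commutes with increasing limits, so we may truncate $E$ and assume that it is bounded.

Fix $\varepsilon>0$. By (F2), there is a universally measurable choice $\mu_h\in\Gamma_h$, defined whenever $\Gamma_h\neq\emptyset$, such that

$$\int V^{n-t-1}(hx)\,\mu_h(dx)\ge SV^{n-t-1}(h)-\varepsilon\qquad\text{for }h\in\mathcal X^t,\ t<n.$$

Use any fixed law at the remaining histories. These kernels define a law $Q$, which belongs to $\mathcal Q(\Gamma)$ by (2).

Let $\tau\le n$ be the first $t$ with $V^{n-t}(X^t)=E_t$. Before $\tau$ we have $V^{n-t}(X^t)=SV^{n-t-1}(X^t)$, so $\mathbb E_Q[E_\tau]\ge V^n(\varnothing)-n\varepsilon$. The time $\tau$ is $Q$-almost surely equal to a Borel stopping time. Thus $V^n(\varnothing)\le1+n\varepsilon$, and we let $\varepsilon\downarrow0$.

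*Step 2: a Borel majorant.* The function $V$ need not be Borel, and there is no reference measure under which to modify it. We construct $M\ge V$ one time at a time, starting from $M(\varnothing)=1$.

Suppose that $M\ge V$ has been defined and is Borel on $\mathcal X^t$. Call a set $A\subset\mathcal X^t\times\mathcal X\times(0,\infty)$ *small* if, in outer measure,

$$(\mu\otimes\mathrm{Leb})(A_h)\le M(h)\qquad\text{for all }h\in\mathcal X^t,\ \mu\in\Gamma_h.$$

Consider a jointly analytic family $(A^w)$ of such subsets, indexed by a Polish space. By (F1), applied on each unit interval, the map $(w,h,\mu)\mapsto(\mu\otimes\mathrm{Leb})(A^w_h)$ is upper semianalytic. The set of $w$ for which $A^w$ is not small is therefore a projection of an analytic set, and so is analytic. The reflection theorem (F3) now shows that every small analytic set is contained in a small Borel set.

The analytic set $\{(h,x,y):0<y<V(hx)\}$ is small because $SV\le V\le M$ on $\mathcal X^t$. Let $B$ be a small Borel superset, and put

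$$M(hx)=\mathrm{Leb}\{y:(h,x,y)\in B\}.$$

Then $M\ge V$ on $\mathcal X^{t+1}$. By Fubini's theorem, $M$ is Borel there and $SM\le M$ on $\mathcal X^t$. This completes the induction. ∎

### 3.2 Necessity of the conditional structure (proof)

*Proof of Theorem 3.* Theorem 1 gives 3 ⇒ 1. For 1 ⇒ 2, use the e-process that equals $f/\alpha$ at time $t$ and zero at other times.

Assume statement 2. After truncating and rescaling the constraints, we may suppose that $f_i\le1$. We may also suppose that $c_i>0$, since a bound of zero can be replaced by the bounds $1/k$, $k\in\mathbb N$.

Take $M^i$ from statement 2 and put $W^i=1\wedge c_iM^i$. On $\mathcal X^{t_i}$, replace $W^i$ by $W^i\vee f_i$, which q.s. changes nothing. Each $W^i$ is a bounded supermartingale under every null law, with $W^i_0\le c_i$ and $W^i_{t_i}\ge f_i$ everywhere. Consequently

$$\mathcal Q=\{P:\text{every }W^i\text{ is a }P\text{-supermartingale}\}. \tag{4}$$

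Say that a law $P$ *continues* $h$ if all the processes $t\mapsto W^i(hX^t)$ are $P$-supermartingales. This is a Borel condition on $(h,P)$, since it can be checked on countable generating algebras. So the set $D$ of histories that can be continued is analytic. By (F1), so is

$$\Gamma=\Big\{(h,\mu):\int W^i(hx)\,\mu(dx)\le W^i(h)\text{ for all }i,\ \ \mu\{x:hx\in D\}=1\Big\}.$$

If $P$ continues $h$, then almost surely its conditional law for the future given $X^t$ continues $hX^t$. Its conditional law for $X_{t+1}$ therefore lies in $\Gamma_{hX^t}$ almost surely.

Taking $t=0$ shows that $\Gamma_h\ne\emptyset$ for $h\in D$. Since $\varnothing\in D$, this proves (2). Taking $h=\varnothing$ shows that $\mathcal Q\subset\mathcal Q(\Gamma)$. The reverse inclusion follows from (4). ∎

## 4 Necessary and sufficient conditions for admissibility

Call $\Gamma$ *full* if, for every $h$, every $x\in\mathcal X$ is an atom of some law in $\Gamma_h$. This holds for the symmetric, subGaussian and bounded mean nulls. Every history then has positive probability under some null law. Admissibility therefore means pointwise maximality, and a confidence sequence is admissible exactly when each of its tests is.

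For $b\in\{1,\infty\}$, let

$$\mathcal B_b(h,c)=\Big\{g:\mathcal X\to[0,b]\text{ Borel}:\ \sup_{\mu\in\Gamma_h}\int g\,d\mu\le c\Big\}.$$

These are the one-step bets available with capital $c$ when payoffs are capped at $b$.

**Theorem 5 (Characterization of admissibility).** *Let $\Gamma$ be full.*

1. *An e-process $E$ is admissible if and only if $E(\varnothing)=1$ and $E(h\,\cdot)$ is a maximal element of $\mathcal B_\infty(h,E(h))$ for every $h$.*
2. *Suppose also that $\Gamma_h=H$ for all $h$, and that some $\mu_0\in H$ charges a Borel set $A$ with $\sup_{x\in A,\,\mu\in H}\mu\{x\}<1$. For a level-$\alpha$ test $\psi$, put*
$$v(h)=\sup_{Q\in\mathcal Q(H)}Q\big(\exists t:\psi(hX^t)=1\big).$$
*Then $\psi$ is admissible if and only if*
   - *(a) $v(\varnothing)=\alpha$;*
   - *(b) $v(h)<1$ whenever $\psi(h)=0$;*
   - *(c) $v(h\,\cdot)$ is a maximal element of $\mathcal B_1(h,v(h))$ for every $h$.*

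Condition (c) replaces the absence of overshoot in the sufficient conditions of [19]. For the symmetric null it says that $v(hx)+v(h(-x))=2v(h)$, so $v$ is a bounded composite martingale. Section 7 shows that other nulls permit overshoot.

*Proof.* 1. An admissible $E$ equals its majorant in (3). If $E(h\,\cdot)$ were not maximal, we could replace it by a larger element of $\mathcal B_\infty(h,E(h))$. This would preserve $SE\le E$ and contradict admissibility.

Conversely, let $E'\ge E$ be an e-process, and let $M\ge E'$ be as in (3). If $M(h)=E(h)$, then maximality gives $M(h\,\cdot)=E(h\,\cdot)$. Induction yields $M=E$, and so $E'=E$.

2. Call a $[0,1]$-valued process $W$ a *certificate* for $\psi$ if $W(\varnothing)=\alpha$, $SW\le W$ and $W\ge\psi$. Theorem 1, applied to $\psi/\alpha$, supplies the certificate $1\wedge\alpha M$. By the supermartingale property, every certificate satisfies $W\ge v$.

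Assume (a)–(c), and let $\psi'\ge\psi$ be a level-$\alpha$ test. Its certificate $W$ is also a certificate for $\psi$. By (a), (c) and induction, $W=v$. Then $\psi'\le v$, and (b) gives $\psi'=\psi$.

Now let $\psi$ be admissible. We claim that every certificate equals $v$. Suppose instead that $v(h)<W(h)$ for some $h\in\mathcal X^n$. Continue $h$ with i.i.d. draws from $\mu_0$. Since $v(h)<1$, with positive probability the test never rejects. Almost surely, $A$ is visited infinitely often. So there is a finite string $y$ with $\psi(hy)=0$ whose probability under every null law is less than $W(h)-v(h)$.

Enlarge $\psi$ by rejecting at $hy$ and its extensions. Under any null law, the new test has conditional rejection probability at most $W(X^n)$ given $X^n$. Its level is thus at most $\alpha$. This contradicts admissibility and proves the claim.

The claim gives (a). It also gives (c), because a larger element of $\mathcal B_1(h,v(h))$ would produce a second certificate. Finally, the Ville test of $v/\alpha$ dominates $\psi$ and so equals it. This gives (b). ∎

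The sufficient condition for e-processes does not need fullness. A *predictable product* is a process with $N(\varnothing)=1$ and $N(hx)=N(h)f(h,x)$, where $f$ is Borel. The functions $f(h,\cdot)$ are its *factors*.

**Proposition 6.** *If every factor $f(h,\cdot)$ is a finite admissible e-variable for $\Gamma_h$, then $N$ is admissible for $\mathcal Q(\Gamma)$.*

*Proof.* Let $E\ge N$ q.s. be an e-process. Apply Theorem 1 to $E\vee N$ to obtain $M$. If $M(h)=N(h)$, then $M(h\,\cdot)=N(h\,\cdot)$ almost surely under every $\mu\in\Gamma_h$. This follows from admissibility of the factor when $N(h)>0$, and from $SM(h)=0$ otherwise. Induction gives $M=N$ q.s., and hence $E=N$ q.s. ∎

## 5 Reducing complete classes to a single observation

For locally dominated nulls, every e-process is dominated by an admissible one [19, Section 4.2]. Without domination this can fail completely, as Example 14 shows. We now give conditions under which it holds and the admissible e-processes can be listed.

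### 5.1 Lifting a complete class

**Theorem 7 (One-step completeness implies sequential completeness).** *Let $H$ be nonempty and analytic, and let $\Theta$ be a σ-compact metric space. Let $(f_\theta)_{\theta\in\Theta}$ be e-variables for $H$ such that $f_\theta(x)$ is jointly Borel and upper semicontinuous in $\theta$. Suppose that every e-variable for $H$ lies pointwise below some $f_\theta$. Then every e-process for $\mathcal Q(H)$ lies pointwise below*

$$\prod_{s\le t}f_{\theta(X^{s-1})}(X_s)$$

*for some Borel map $\theta:\mathcal X^*\to\Theta$.*

As in [6], a product with an infinite factor is read as infinite. Such factors have probability zero under the null.

*Proof.* Take $M$ from (3). Define $g(h,x)=M(hx)/M(h)$ if $0<M(h)<\infty$. If $M(h)=0<M(hx)$, put $g(h,x)=\infty$. In all other cases put $g(h,x)=0$.

Each $g(h,\cdot)$ is an e-variable, so it lies below some $f_\theta$. By Lemma 13 in Appendix B, this $\theta$ can be chosen as a Borel function of $h$. By induction, the resulting product is at least $M$. ∎

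### 5.2 Nulls with infinitely many constraints

Let $K$ be a compact metric space. Let $\Phi:\mathcal X\to\mathbb R^d$ and $r:\mathcal X\times K\to\mathbb R$ be continuous, with $r\ge-C(1+|\Phi|)$ for some constant $C$. Consider

$$H=\Big\{\mu:\int|\Phi|\,d\mu<\infty,\ \int\Phi\,d\mu=0,\ \int r(x,\kappa)\,\mu(dx)\le0\text{ for all }\kappa\in K\Big\}. \tag{5}$$

By Fatou's lemma, a countable dense set of $\kappa$ suffices, so $H$ is Borel. We impose a Slater condition.

**(S)** There is $c>0$ such that, whenever $|z|\le c$, some finitely supported law $\mu_z$ has $\int\Phi\,d\mu_z=z$ and $\int r(\cdot,\kappa)\,d\mu_z\le-c$ for all $\kappa$.

Bernstein's moment condition is an example. There $\Phi(x)=x$, $K=\{2,3,\dots,\infty\}$, $r(x,k)=2|x|^k/(k!\,\sigma^2b^{k-2})-1$, $r(x,\infty)=-1$ and $\mu_z=\delta_z$.

Let $\Theta$ consist of the pairs $\theta=(a,\rho)$, with $a\in\mathbb R^d$ and $\rho$ a finite nonnegative measure on $K$, such that

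$$\ell_\theta(x)=1+a\cdot\Phi(x)+\int_K r(x,\kappa)\,\rho(d\kappa)\ge0\qquad\text{for all }x.$$

By Tonelli's theorem, each $\ell_\theta$ is an e-variable for $H$.

**Theorem 8 (The minimal complete class).** *Assume (S). Then $H$ is full, and every e-variable lies pointwise below some $\ell_\theta$. The admissible e-processes for $\mathcal Q(H)$ are exactly the predictable products of pointwise maximal members of $\{\ell_\theta\}$. Every e-process is dominated by one of them.*

The statement about e-variables is a Lagrange duality argument in the spirit of [4, 15].

*Proof.* Given $x$, put $z=-\varepsilon\Phi(x)/(1-\varepsilon)$. For small $\varepsilon>0$, the law $\varepsilon\delta_x+(1-\varepsilon)\mu_z$ lies in $H$. So $H$ is full and every e-variable $f$ is finite.

Let $\mathcal C\subset\mathbb R^d\times C(K)\times\mathbb R$ consist of the triples $(z,g,y)$ for which some finitely supported law $\mu$ satisfies

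$$\int\Phi\,d\mu=z,\qquad\int r(x,\cdot)\,\mu(dx)\le g,\qquad\int f\,d\mu>y.$$

This convex set does not contain $(0,0,1)$. By (S), it contains all triples with $|z|\le c$, $\|g\|_\infty\le c$ and $y<0$, so it has an interior point. Hahn–Banach gives a nonzero triple $(\beta,a,\rho)$, with $\rho$ a signed measure, such that

$$\beta(y-1)\le a\cdot z+\int g\,d\rho\qquad\text{on }\mathcal C.$$

We may decrease $y$ and increase $g$ freely, so $\beta\ge0$ and $\rho\ge0$. If $\beta=0$, the right side is nonnegative on a ball around zero and hence vanishes identically, which is impossible. We may thus take $\beta=1$. Choosing $\mu=\delta_x$ gives $f(x)\le\ell_{(a,\rho)}(x)$.

Integrating $\ell_\theta\ge0$ against the laws $\mu_z$ gives $|a|+\rho(K)\le1/c$. So $\Theta$ is compact and metrizable when $\rho$ carries the weak topology. Also $\ell_\theta(x)$ is continuous in each argument. Theorem 7 therefore applies.

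It remains to make the factors maximal. Fix a dense sequence $(x_j)$ in $\mathcal X$. For each $\theta$, maximize $\sum_j2^{-j}\arctan\ell_{\theta'}(x_j)$ over the compact set $\{\theta':\ell_{\theta'}\ge\ell_\theta\}$. The maximum is upper semicontinuous in $\theta$. The maximizers thus form a Borel set with nonempty compact sections, and (F4) gives a Borel choice $\theta^*$.

By continuity in $x$, the function $\ell_{\theta^*}$ is maximal in $\{\ell_\theta\}$. By the duality above, every maximal member is maximal among all e-variables. Products of maximal members are therefore admissible by Proposition 6, and we have shown that every e-process lies below one. An admissible e-process must equal this majorant, because $H$ is full. ∎

## 6 The admissible subGaussian e-processes

Let $\mathcal G$ be the set of laws on $\mathbb R^d$ with $\int e^{\lambda\cdot x}\mu(dx)\le e^{|\lambda|^2/2}$ for all $\lambda\in\mathbb R^d$. Let $\mathcal G_{\rm na}$ be its nonatomic members, and let $\gamma$ be the standard Gaussian law. Define $\mathcal L$ as the set of everywhere nonnegative functions of the form

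$$\ell(x)=1+a\cdot x+\big(x^\top Bx-\operatorname{tr}B\big)+\int\Big(e^{\lambda\cdot x-|\lambda|^2/2}-1-\frac{\lambda\cdot x}{1+|\lambda|^2}\Big)\nu(d\lambda). \tag{6}$$

Here $a\in\mathbb R^d$, the matrix $B$ is positive semidefinite, and $\nu$ is a measure on $\mathbb R^d\setminus\{0\}$ with $\int(1\wedge|\lambda|^2)\,d\nu<\infty$.

**Theorem 9 (A Lévy–Khintchine formula for admissibility).**

1. *The admissible e-variables for $\mathcal G$ are exactly the members of $\mathcal L$.*
2. *The admissible e-processes for $\mathcal Q(\mathcal G)$ are exactly the predictable products of members of $\mathcal L$. Every e-process is dominated by one of them.*
3. *Each such product is also admissible for $\mathcal Q(\mathcal G_{\rm na})$, and for the i.i.d. nulls of $\mathcal G$ and $\mathcal G_{\rm na}$.*

The class $\mathcal L$ contains every probability mixture of the functions $e^{\lambda\cdot x-|\lambda|^2/2}$. The factors of (1) are mixtures of this kind, so (1) is admissible for every prior. With the constant factor $e^{x-1/2}$, part 3 proves the conjecture in [19, Section 9], whether the nonatomic class is read as conditional or as i.i.d.

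For the one-sided subGaussian null, Larsson, Ramdas and Ruf [15] showed that mixtures dominate all e-variables. This fails for $\mathcal G$. For example, $x^2$ and $(\cosh x-1)/(e^{1/2}-1)$ belong to $\mathcal L$ and vanish at zero, so they are not mixtures. Particular admissible one-step factors for $\mathcal G$ are constructed in [18, Appendix A].

The proof in [19] perturbs a Gaussian to create one atom. We extend that idea by inserting an arbitrary compactly supported law, at a cost smaller than any prescribed power of the inserted mass.

**Lemma 10 (Perturbing a Gaussian to arbitrarily high order).** *Let $m$ be a compactly supported law and let $k\in\mathbb N$. For all small $\eta>0$ there is $\mu_\eta\in\mathcal G$ such that $\mu_\eta-\eta m$ is nonnegative and absolutely continuous, and*

$$\sup_{\ell\in\mathcal L}\Big(1-\int\ell\,d\mu_\eta\Big)=o(\eta^k)\qquad\text{as }\eta\downarrow0.$$

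*Proof.* Fix an odd integer $n\ge3$ with $2n>dk$. For $\varepsilon\le1/n$, let $u$ be the uniform law on $[-\varepsilon,\varepsilon]^d$, and put

$$\sigma=m*(\delta_0-u)^{*n},\qquad\mu_\eta=\gamma+\eta\sigma.$$

The signed measure $\sigma$ has total mass zero. The measure $\sigma-m$ has a density bounded in absolute value by $2^n(2\varepsilon)^{-d}$, supported in a compact set that does not depend on $\varepsilon$. Let $c_0>0$ bound the Gaussian density from below on that set, and take $\eta=c_02^{-n}(2\varepsilon)^d$. Then $\mu_\eta$ is a probability measure, and $\mu_\eta-\eta m$ is nonnegative and absolutely continuous.

Write $\hat m(\lambda)=\int e^{\lambda\cdot x}m(dx)$, and similarly for other measures. We have $1\le\hat u(\lambda)\le e^{\varepsilon^2|\lambda|^2/2}$. Since $n$ is odd,

$$\hat\sigma(\lambda)=-\hat m(\lambda)\big(\hat u(\lambda)-1\big)^n\le0.$$

Thus $\mu_\eta\in\mathcal G$. Moreover, $\hat\sigma$ vanishes to order $2n$ at zero, so $\sigma$ annihilates polynomials of degree at most two.

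Every $\ell\in\mathcal L$ has $\int\ell\,d\gamma=1$. If $m$ is supported in the ball of radius $R$, then $e^y-1\le ye^y$ and $n\varepsilon^2\le1/2$ give

$$1-\int\ell\,d\mu_\eta=\eta\int\hat m\,(\hat u-1)^ne^{-|\lambda|^2/2}\,d\nu\le\e^{2n}\int|\lambda|^{2n}e^{R|\lambda|-|\lambda|^2/4}\,d\nu,$$

where the prefactor on the right is $\varepsilon^{2n}$. The last integrand is at most a constant times $1-e^{-|\lambda|^2/2}$. The inequality $\ell(0)\ge0$ gives $\int(1-e^{-|\lambda|^2/2})\,d\nu\le1$. The bound is therefore $O(\varepsilon^{2n})=o(\eta^k)$, uniformly in $\ell$. ∎

*Proof of Theorem 9.* We first put $\mathcal G$ in the form (5). Take $\Phi(x)=x$ and $K=\mathbb S^{d-1}\times[0,\infty]$. For a unit vector $w$ and $0<s<\infty$, put

$$r(x,(w,s))=(1+s^{-2})\big(e^{s\,w\cdot x-s^2/2}-1\big)-\frac{w\cdot x}{s}.$$

This extends continuously, with value $((w\cdot x)^2-1)/2$ at $s=0$ and value $-1$ at $s=\infty$. Using $e^y-1\ge y$ for $s\le1$ and $e^y\ge0$ for $s\ge1$, we get $r\ge-2-|x|$.

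Laws in $\mathcal G$ have mean zero and covariance at most the identity, so (5) is exactly $\mathcal G$. Since $r(0,\cdot)<0$ on the compact set $K$, condition (S) holds with $\mu_z=\delta_z$.

Removing the mass of $\rho$ at $s=\infty$ only increases $\ell_\theta$. Without that mass, the functions $\ell_\theta$ are exactly the members of $\mathcal L$. The correspondence is that $B=\frac12\int_{s=0}ww^\top d\rho$, and $\nu$ is the image under $\lambda=sw$ of $(1+s^{-2})\rho$ restricted to $0<s<\infty$. By Theorem 8, every e-variable lies below a member of $\mathcal L$.

Next we prove admissibility for the i.i.d. nulls. Let $H$ be $\mathcal G$ or $\mathcal G_{\rm na}$, and let $N$ be a predictable product of members of $\mathcal L$. Suppose that an e-process $E$ dominates $N$ and that $\mu^t(E_t>N_t)>0$ for some $\mu\in H$ and some $t$. Necessarily $t\ge1$.

Let $m$ be $\mu$ conditioned on a ball large enough that $\delta=\int(E_t-N_t)\,dm^t>0$. Apply Lemma 10 with $k=t$. If $\mu$ is nonatomic, then so is $\mu_\eta$. Hence $\mu_\eta\in H$ in both cases, and $E_t\ge N_t$ almost surely under $\mu_\eta^t$.

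The bound in the lemma is uniform over $\mathcal L$, so successive conditioning gives $\int N_t\,d\mu_\eta^t\ge1-o(\eta^t)$. Since $\mu_\eta^t\ge\eta^tm^t$,

$$\int E_t\,d\mu_\eta^t\ge1-o(\eta^t)+\delta\eta^t>1$$

for small $\eta$. This is a contradiction.

The case $t=1$ shows that every member of $\mathcal L$ is an admissible e-variable for both $\mathcal G$ and $\mathcal G_{\rm na}$. Part 1 follows, and Theorem 8 then gives part 2. The set $\mathcal G_{\rm na}$ is Borel, so Proposition 6 completes part 3. ∎

Allowing competitors an initial randomization $U$, as in [19], does not affect admissibility of these products. For the conditional nulls, apply Proposition 6 with $U$ as the first observation and first factor $1$. For the i.i.d. nulls, integrate $E_t$ over $U$ before applying the argument above.

## 7 Admissible confidence sequences for a bounded mean

Let $\mathcal X=[0,1]$. For $z\in(0,1)$, let $H_z$ be the set of laws with mean $z$. Given priors $\pi_z$ on $[-1/(1-z),1/z]$, put

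$$M^z_t=\int\prod_{s\le t}\big(1+\lambda(X_s-z)\big)\,\pi_z(d\lambda),\qquad C_t=\Big\{z\in(0,1):\max_{s\le t}M^z_s<\frac1\alpha\Big\}.$$

With beta priors, this is the confidence sequence that Orabona and Jun [17] derive from Cover's universal portfolio [7]. The martingales can jump past $1/\alpha$, so the sufficient conditions of [19] do not apply.

**Theorem 11.** *If $\pi_z\{0\}=0$ for all $z$, then $(C_t)$ is admissible for the nulls $\mathcal Q(H_z)$, at every level $\alpha\in(0,1)$.*

*Proof.* Fix $z$, write $M=M^z$, and let $\psi$ be its Ville test. The null is full, and Theorem 5(2) applies with $A=\{0\}$. We claim that

$$v(h)=\alpha M(h)\qquad\text{whenever }\psi(h)=0. \tag{7}$$

Ville's inequality gives "$\le$". For the reverse we may assume that $M(h)>0$. Continue $h$ with i.i.d. observations, uniform on $\{z-\delta,z+\delta\}$ for a small $\delta>0$.

Then $M(hX^t)/M(h)$ is the likelihood ratio of a mixture of biased coins against a fair coin. The mixture puts no mass on the fair coin. By the strong law, the two laws on infinite sequences are singular, so the ratio tends to zero almost surely.

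Each step multiplies $M$ by at most $1+\delta'$, where $\delta'=\delta/\min(z,1-z)$. The martingale stopped at rejection is thus bounded by $(1+\delta')/\alpha$. Optional stopping shows that the rejection probability is at least $\alpha M(h)/(1+\delta')$. Letting $\delta\downarrow0$ proves (7), and with it conditions (a) and (b).

Condition (c) is immediate when $\psi(h)=1$. Otherwise (7) gives $v(hx)=1\wedge\alpha M(hx)$, where $\alpha M(h\,\cdot)$ is affine and takes the value $v(h)<1$ at $z$. In particular, $v(h\,\cdot)\in\mathcal B_1(h,v(h))$.

Let $g\ge v(h\,\cdot)$ be another element of this set. Then $g$ lies below an affine function with value $v(h)$ at $z$. If $v(h)>0$, this follows from Theorem 8 with $\Phi(x)=x-z$ and $r\equiv-1$. If $v(h)=0$, fullness gives $g=0$.

This affine function is at least $\alpha M(h\,\cdot)$ near $z$ and equals it at $z$, so the two coincide. Hence $g\le1\wedge\alpha M(h\,\cdot)=v(h\,\cdot)$, which proves (c). ∎

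**Remark 12.** An admissible e-process need not have an admissible Ville test. Let $M$ be (1) with a standard Gaussian prior, under $\mathcal Q(\mathcal G)$ with $d=1$. Then

$$v(\varnothing)\le\sup_{\mu\in\mathcal G}\int(1\wedge\alpha M_1)\,d\mu.$$

The supremum is attained because $\mathcal G$ is weakly compact. If it equaled $\alpha$, a maximizer would have $\int M_1\,d\mu=1$ and $M_1\le1/\alpha$ almost surely. The first property forces $\mu=\gamma$, which violates the second. So $v(\varnothing)<\alpha$, and Theorem 5(2), with $A=[2,3]$, shows that the test is inadmissible. Improvements that recover overshoot are developed in [11].

## 8 Summary

For conditional nulls, restricting attention to a single supermartingale loses nothing. Among countably constrained nulls, they are the only ones with this property. Under the conditions of Sections 4 and 5, admissibility of an e-process reduces to a question about one observation. For subGaussian data, formula (6) answers that question completely.

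Several problems remain. We have not characterized admissible p-processes. For tests, we characterize admissibility but do not prove that an admissible improvement always exists. For the i.i.d. subGaussian null, Theorem 9 supplies a large family of admissible e-processes, while Proposition 4 shows that this family is not complete.

## Appendix A: Background on analytic sets

All spaces here are Polish. A set is *analytic* if it is a projection of a Borel set, and *coanalytic* if its complement is analytic. Analytic sets are universally measurable. They are closed under projections, countable unions and countable intersections. A function $f$ is *upper semianalytic* if every set $\{f>c\}$ is analytic.

**(F1)** Integrating a nonnegative upper semianalytic function against a Borel probability kernel gives an upper semianalytic function. So does taking its supremum over the sections of an analytic set [2, Propositions 7.47 and 7.48].

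**(F2)** A bounded upper semianalytic function has universally measurable $\varepsilon$-maximizers over the nonempty sections of an analytic set. A sequence of universally measurable probability kernels defines a law on the product space [2, Propositions 7.50 and 7.45].

**(F3) First reflection theorem.** Consider a property of subsets of $Z$. Suppose that for every $Y$ and every analytic $A\subset Y\times Z$, the set of $y$ whose section $A_y$ has the property is coanalytic. Then every analytic set with the property has a Borel superset with the property. This is [14, Theorem 35.10], applied to complements.

**(F4) Arsenin–Kunugui.** A Borel set with σ-compact sections has a Borel projection and admits a Borel selection on that projection [14, Theorem 18.18].

**(F5) Novikov.** If a Borel set is covered by coanalytic sets $Z_1,Z_2,\dots$, then it has a partition into Borel sets $B_i\subset Z_i$. This is [14, Theorem 28.5], applied to complements.

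## Appendix B: Omitted proofs

The proof in [6] uses a Borel selection theorem for finite-dimensional affine families. The next lemma needs no linear structure.

**Lemma 13 (Borel selection of a majorant).** *Let $\Theta$ be a σ-compact metric space. Let $f_\theta(x)$ be jointly Borel and upper semicontinuous in $\theta$, and let $g$ be Borel on $\mathcal X^*\times\mathcal X$. Suppose that*

$$C_h=\{\theta:f_\theta(x)\ge g(h,x)\text{ for all }x\}$$

*is nonempty for every $h$. Then there is a Borel map with $\theta(h)\in C_h$ for all $h$.*

*Proof.* Each $C_h$ is closed. For compact $F\subset\Theta$, let $Z_F=\{h:C_h\cap F\ne\emptyset\}$. By compactness, $h\in Z_F$ if and only if, for every $n$ and all $x_1,\dots,x_n$,

$$\exists\,\theta\in F:\quad f_\theta(x_i)\ge g(h,x_i)\ \text{ for }i=1,\dots,n.$$

By (F4), the displayed condition is Borel in $(h,x_1,\dots,x_n)$. Hence $Z_F$ is coanalytic.

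Cover $\Theta$ by countably many compact sets. By (F5), we can choose one of them, $F_0(h)$, as a Borel function of $h$, so that it meets $C_h$. On the Borel set where $F_n(h)$ equals a given $F$, cover $F$ by finitely many compact subsets of diameter at most $2^{-n}$. Use (F5) again to choose one of these, $F_{n+1}(h)$, that meets $C_h$.

The nested sets $F_n(h)$ shrink to a point $\theta(h)$, which lies in the closed set $C_h$. This map is Borel because it is a pointwise limit of countably valued Borel maps. ∎

*Proof of Proposition 4.* Let $\mu\ne\nu$ be the two laws. Let $C$ be the set where both have positive density with respect to $\mu+\nu$. They charge $C$ and are equivalent on it.

After possibly exchanging them, we can find a Borel set $A\subset C$ with $\mu(A)>0$ and $\nu(A)<1$. If one of the laws gives $C$ mass less than one, call that law $\nu$ and take $A=C$. Otherwise the laws are equivalent and distinct, and we take any $A\subset C$ with $0<\mu(A)<1$.

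Put $b=\max\{\nu(A),\mu(A^c)\}<1$. Choose a Borel set $B$ with $\mu(B)\ne\nu(B)$, and choose $\delta>0$ with

$$4\delta<\min\{1-b,\ |\mu(B)-\nu(B)|\}.$$

Let $T_\mu$ be the event that the frequencies of $A$ and $B$ among $X_2,\dots,X_n$ are within $\delta$ of $\mu(A)$ and $\mu(B)$. Define $T_\nu$ likewise. Reject at time $n$ on the event

$$F=\big(\{X_1\in A\}\cap T_\nu\big)\cup\big(\{X_1\notin A\}\cap T_\mu\big).$$

By Chebyshev's inequality, $\rho^\infty(T_\nu)\to0$ uniformly over those laws $\rho$ for which $(\rho(A),\rho(B))$ is not within $2\delta$ of $(\nu(A),\nu(B))$ in each coordinate. The same holds with $\mu$ in place of $\nu$, and no $\rho$ is that close to both. So for large $n$, the test has level $\alpha=b+3\delta<1$ under every i.i.d. law.

Suppose that the Ville test of an NSM $M$ dominates it. After stopping $M$ at its first crossing, we have $\alpha M_n\ge\mathbf 1_F$ q.s. On $A$ this gives $\alpha M_1\ge\nu^\infty(T_\nu)$ almost surely under $\nu$, and hence under $\mu$. Off $A$ it gives $\alpha M_1\ge\mu^\infty(T_\mu)$ almost surely under $\mu$. Therefore

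$$\alpha\ge\alpha\int M_1\,d\mu\ge\min\{\nu^\infty(T_\nu),\ \mu^\infty(T_\mu)\}.$$

The right side tends to one, which is a contradiction for large $n$. ∎

## Appendix C: Auxiliary examples

**Example 14 (A conditional null with no useful admissible e-process).** Let $\mu_0$ be nonatomic and let $0<\varepsilon<1$. Consider Huber's contamination class [13],

$$H=\{(1-\varepsilon)\mu_0+\varepsilon\nu:\nu\in\mathcal P(\mathcal X)\}.$$

It is full, and

$$\sup_{\mu\in H}\int g\,d\mu=(1-\varepsilon)\int g\,d\mu_0+\varepsilon\sup g.$$

A nonconstant $g$ can be raised at one point without changing this quantity. The only maximal element of $\mathcal B_\infty(h,c)$ is thus the constant $c$. By Theorem 5, the only admissible e-process for $\mathcal Q(H)$ is the constant one. Nevertheless, Theorem 1 shows that supermartingales form a complete class.

**Example 15 (One-step completeness does not always lift).** Let $\mathcal X=[0,1]\cup[2,3]\cup\{4\}$. Let $H$ consist of the laws

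$$\tfrac12(\delta_y+\delta_{y+2})\quad\text{and}\quad\tfrac12(\delta_y+\delta_4),\qquad y\in[0,1].$$

This set is compact and full. Every e-variable $f$ lies below the maximal e-variable $f^*$ given by

$$f^*(y)=f(y),\qquad f^*(y+2)=2-f(y),\qquad f^*(4)=2-\sup_{[0,1]}f.$$

So the admissible e-variables form a complete class.

Choose a Borel set $B\subset\mathcal X\times[0,1]$ whose projection $A$ onto $\mathcal X$ is not Borel. Put $E_0=E_1=1$ and $E_t=g(X_1,X_2)$ for $t\ge2$, where

$$g(x,y)=\mathbf 1_B(x,y),\qquad g(x,y+2)=2-\mathbf 1_B(x,y),\qquad g(x,4)=0.$$

This is a $\mathcal Q(H)$-NSM. Suppose that a product of admissible factors dominates it. Its first factor must be the constant one. Its second factor must agree with $g(x,\cdot)$ on $[0,1]\cup[2,3]$, because the constraints there are already tight. Maximality then forces the value $2-\mathbf 1_A(x)$ at the point $4$, which is not Borel in $x$.

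Hence no predictable product of admissible e-variables dominates $E$. The obstruction is one of measurability, and it gives a negative answer to the general question of [6] in the Borel setting in which it was posed.
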